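\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[cm]{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\calH}{\mathcal H}
\newcommand{\calO}{\mathcal O}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\HS}{\operatorname{HS}}
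\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Polar maps of coordinate sections of Hankel matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the degree of the polar map of a Hankel determinant whose last $r$ variables are set to zero. It is the number of $r$-dimensional faces of an associahedron. In particular, the sub-Hankel determinant is the only homaloidal member of this family, as predicted by Cunha, Mostafazadehfard, Ramos, and Simis. We also prove their conjecture on the linear rank of the gradient ideal, show that each of these determinants divides its Hessian with the expected multiplicity, and find the associated primes of the gradient ideal in the generic case. On the other hand, for matrices of size at least $7$, no intermediate section has a gradient ideal of linear type. Our starting point is the Grassmann duality used by Ansaldi, Lira, Mostafazadehfard, Saloni, and Seccia to study special fibers.
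\end{abstract}

\maketitle

\section{Introduction}

Let $\KK$ be an algebraically closed field of characteristic $0$, and fix integers $n\geq 2$ and $0\leq r\leq n-1$. This paper is about the determinant $f_r$ of the matrix
$$
\calH[r]\coloneqq\begin{pmatrix}
x_0&x_1&\cdots&x_n\\
x_1&x_2&\cdots&x_{n+1}\\
\vdots&\vdots&&\vdots\\
x_n&x_{n+1}&\cdots&x_{2n}
\end{pmatrix},
\qquad x_i=0\ \text{ for }\ i>N\coloneqq 2n-r,
$$
where $x_0,\ldots,x_N$ are indeterminates. The matrix $\calH=\calH[0]$ is the \emph{generic Hankel matrix}, the others are its \emph{coordinate sections}, and $\calH[n-1]$ is known as the \emph{sub-Hankel matrix}. The partial derivatives of $f_r$ generate the \emph{gradient ideal} $J_r$ and define the \emph{polar map} $\PP^N\dashrightarrow\PP^N$. A form is \emph{homaloidal} if its polar map is birational.

The degree of a polar map is a topological invariant of the hypersurface complement \cite{DP}, and it is hard to compute when the singularities are not isolated. Degree one is rare: in the plane, a reduced homaloidal curve has degree at most three \cite{Do}. Ciliberto, Russo, and Simis \cite{CRS} proved that the sub-Hankel determinants are homaloidal. The generic Hankel determinant was studied from this point of view in \cite{Mo,MS}. It is not homaloidal, and its polar degree is a Catalan number; see \cite{MSUZ,No} and \cite[Theorem 4.6]{CMRS}.

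The intermediate sections, those with $1\leq r\leq n-2$, were investigated by Cunha, Mostafazadehfard, Ramos, and Simis \cite{CMRS}. They proved that the polar map is always dominant, and predicted that it is never birational in this range \cite[Section 4]{CMRS}. In \cite[Section 3]{CMRS} they conjectured that $J_r$ has linear rank $2$. They also left open whether $f_r$ divides its Hessian with the multiplicity expected by Segre, whether $J_r$ is of linear type, and what the associated primes of $J_r$ are, even for $r=0$.

We prove the following.

\begin{maintheorem}
\leavevmode
\begin{enumerate}
\item[\emph{(1)}] Let $0\leq r\leq n-1$.
\begin{itemize}
\item The polar map of $f_r$ has degree
$$\frac1n\binom nr\binom{2n-r}{n+1}.$$
In particular, $f_r$ is homaloidal if and only if $r=n-1$.
\item The dual variety of $V(f_r)$ has dimension $n$, and $f_r$ divides its Hessian determinant exactly $n-1-r$ times. This is the expected multiplicity.
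\end{itemize}
\item[\emph{(2)}] Let $0\leq r\leq n-2$.
\begin{itemize}
\item For $r=0$, the associated primes of $J_0$ are $I_n(\calH)$ and $I_{n-1}(\calH)$, and $J_0:I_n(\calH)=I_{n-1}(\calH)$.
\item For $r\geq1$, the ideal $J_r$ has linear rank $2$. If moreover $n\geq 6$, then $J_r$ is not of linear type.
\end{itemize}
\end{enumerate}
\end{maintheorem}

The integer in (1) is a Kirkman--Cayley number. It counts the dissections of a convex $(n+2)$-gon by $n-1-r$ noncrossing diagonals \cite{Ca}, that is, the $r$-dimensional faces of the associahedron of dimension $n-1$. The two values known before, $r=0$ and $r=n-1$, correspond to the vertices and to the polytope itself.

The last assertion in (2) contrasts with the sub-Hankel case, where the gradient ideal is of linear type \cite[Theorem 4.8]{MS}. It also rules out the natural algebraic route to non-homaloidness. Indeed, a Cremona map whose base ideal is of linear type has maximal linear rank \cite[Proposition 3.4]{DHS}, so linear type together with linear rank $2$ would have sufficed.

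Our approach comes from the work of Ansaldi, Lira, Mostafazadehfard, Saloni, and Seccia \cite{ALMSS} on the special fiber of $I_n(\calH[r])$. They regard this ring as the coordinate ring of a subvariety of $\Gr(n,n+2)$ birational to $\PP^N$, and for $r=n-1$ they identify it through the duality $\Gr(n,n+2)\cong\Gr(2,n+2)$. They apply this to the section of the gradient ideal, which is larger than the gradient ideal of the section, and they do not treat the polar map of $f_r$. We use the same duality for every $r$. It turns a point of $\PP^N$ into a pencil of binary forms, and the polar map into a \emph{truncated} Wronskian. For $r=0$ nothing is truncated, and one recovers the description in \cite[Section 7]{MSUZ}. For $r\geq1$ the truncation creates base points. The new observation is that the map is nevertheless finite on one Schubert cell, where a positive grading determines its degree. Gradings of this kind were used for the ordinary Wronski map in \cite{MTV}. The same finiteness statement produces the obstruction to linear type.

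\subsection*{Outline of the paper}
Section \ref{sec:prelim} translates Hankel matrices into the language of binary forms and expresses the gradient as a Wronskian (Lemma \ref{lem:wronskian}). Section \ref{sec:polar} proves part (1). We establish finiteness (Proposition \ref{prop:finite}), compute the polar degree (Theorem \ref{thm:degree}), and then treat the Hessian (Theorem \ref{thm:hessian}). Section \ref{sec:gradient} proves part (2). It deals in turn with associated primes (Theorem \ref{thm:sym2} and Corollary \ref{cor:ass}), linear syzygies (Theorem \ref{thm:linear}), and linear type (Theorem \ref{thm:nonlineartype}). Section \ref{sec:questions} lists what remains open.

\section{Preliminaries and notations}\label{sec:prelim}

\subsection{Hankel matrices and binary forms}
Set $S_r=\KK[x_0,\ldots,x_N]$, and write $S$, $f$, $J$ for $S_0$, $f_0$, $J_0$. We denote by $I_t(-)$ the ideal of $t$-minors, and by $H_t$ the $t\times(2n+2-t)$ matrix $(x_{i+j})$ over $S$. Rows and columns are numbered from $0$. We will use the following known facts.

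\begin{Proposition}[{\cite{GP,Ei88}, \cite[Propositions 2.1 and 2.4]{CMRS}}]\label{prop:known}
For $1\leq t\leq n+1$, the ideal $I_t(\calH)$ is prime and equals $I_t(H_t)$. The ring $S_r/I_t(\calH[r])$ is Cohen--Macaulay, and
$$\operatorname{ht}I_t(\calH[r])=\min\{2(n-t)+3,\ 2n+2-t-r\}.$$
The form $f_r$ is irreducible.
\end{Proposition}

Let $V_d\subset\KK[u]$ be the space of polynomials of degree at most $d$. We also view its elements as binary forms of degree $d$. In particular, two elements of $V_d$ are called \emph{coprime} if they have no common zero on $\PP^1$, including $u=\infty$.

A point $a\in\KK^{2n+1}$ defines a linear functional
$$\varphi_a:V_{2n}\longrightarrow\KK,\qquad \varphi_a(u^i)=a_i,$$
and $\calH(a)$ is the Gram matrix of the bilinear form $(g,h)\mapsto\varphi_a(gh)$ on $V_n$. Let $e_0,\ldots,e_{2n}$ be the standard basis of $\KK^{2n+1}$, and let $L_r$ be the span of $e_0,\ldots,e_N$. Then $L_r$ is the dual of $\KK[u]/(u^{N+1})$, the form $f_r$ is the restriction of $f$ to $L_r$, and $\PP^N=\PP(L_r)$. For $B\in V_n$ we put
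$$L_r(B)\coloneqq\{a\in L_r\mid\varphi_a(BV_n)=0\}.$$
Evaluation at $z\in\KK$ is denoted by $\ev_z$.

\begin{Lemma}\label{lem:nodes}
Suppose that $B\in V_n$ has $n$ distinct nonzero roots $z_1,\ldots,z_n\in\KK$. For every $a\in L_r(B)$ one has $\varphi_a=\sum_{i=1}^n\gamma_i\ev_{z_i}$ with unique $\gamma_i\in\KK$. The choice $\gamma_i=z_i^{-N-1}/B'(z_i)$ gives a point of $L_r(B)$. For general $a\in L_r(B)$, the kernel of $\calH(a)$ is spanned by $B$.
\end{Lemma}

\begin{proof}
The $\ev_{z_i}$ form a basis of the annihilator of $BV_n$ in $V_{2n}^*$. By Lagrange interpolation, $\sum_i z_i^j/B'(z_i)=0$ for $0\leq j\leq n-2$. As $r-1\leq n-2$, the stated choice gives a functional vanishing on $u^{N+1},\ldots,u^{2n}$. Hence all the $\gamma_i$ are nonzero at a general point of $L_r(B)$, and at such a point $\calH(a)$ has rank $n$.
\end{proof}

\subsection{Gradient ideals}
Write $\partial_i=\partial/\partial x_i$. We record gradients as polynomials in $u$:
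$$\nabla f\coloneqq\sum_{i=0}^{2n}(\partial_if)\,u^i.$$
For $a\in L_r$, the gradient $\nabla f_r(a)$ is the truncation of $\nabla f(a)$ modulo $u^{N+1}$. Every monomial of $f$ has degree $n+1$ and index sum $n(n+1)$, so
\begin{equation}\label{eq:euler}
\sum_i x_i\partial_if=(n+1)f,\qquad\sum_i i\,x_i\partial_if=n(n+1)f.
\end{equation}

Let $G(u,v)=\sum_{i,j}\operatorname{adj}(\calH)_{ij}u^iv^j$. The derivative $\partial_kf$ is the sum of the cofactors along the $k$-th anti-diagonal, and therefore $\nabla f=G(u,u)$.

\begin{Remark}\label{rmk:square}
If $f(a)=0$, then $\operatorname{adj}(\calH(a))$ is symmetric of rank at most one, so $\nabla f(a)$ is the square of an element of $V_n$. If the kernel of $\calH(a)$ is spanned by $B\neq0$, then $\nabla f(a)=cB^2$ with $c\neq0$.
\end{Remark}

We identify a \emph{syzygy} $(\xi_0,\ldots,\xi_N)$ of $J_r$ with the derivation $\xi=\sum\xi_i\partial_i$, which satisfies $\xi f_r=0$. The \emph{linear rank} of $J_r$ is the rank of the module generated by the syzygies whose entries are linear forms. The ideal $J_r$ is \emph{of linear type} if its symmetric algebra coincides with its Rees algebra. In that case the closure of the graph of the polar map in $L_r\times\PP^N$ is the common zero set of the forms $\sum\xi_i(x)y_i$, where $\xi$ runs over the syzygies.

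\subsection{Grassmann duality and Wronskians}
For $0\leq i<j\leq n+1$, let $p_{ij}$ be $(-1)^{i+j+1}$ times the maximal minor of $H_n$ that omits the columns $i$ and $j$. Set $p_{ji}=-p_{ij}$ and $p_{ii}=0$. If $H_n(a)$ has rank $n$, its kernel is the pencil
$$\Pi_a=\{P\in V_{n+1}\mid\varphi_a(PV_{n-1})=0\},$$
and the $p_{ij}(a)$ are the Pl\"ucker coordinates of $\Pi_a$. This is the duality $\Gr(n,n+2)\cong\Gr(2,n+2)$. Up to signs and a reversal of the indices, it is the change of variables of \cite[Section 3]{ALMSS}.

Since $I_n(\calH)=(p_{ij})$ has height $3$, it is resolved by the Eagon--Northcott complex \cite[Section 2.C]{BV}. Its module of relations is thus generated by
\begin{equation}\label{eq:EN}
\sum_{j=0}^{n+1}x_{k+j}\,p_{jl}=0,\qquad 0\leq k\leq n-1,\quad 0\leq l\leq n+1.
\end{equation}

The \emph{Wronskian} of $P,Q\in V_d$ is $\Wr(P,Q)=PQ'-P'Q\in V_{2d-2}$. The next lemma is a form of the classical fact that the inverse of a Hankel matrix is a B\'ezout matrix \cite{HR}. We include the proof to fix the normalization.

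\begin{Lemma}\label{lem:wronskian}
One has $(v-u)G(u,v)=\sum_{i,j}p_{ij}u^iv^j$. Consequently,
$$\nabla f=\sum_{i<j}p_{ij}\Wr(u^i,u^j),\qquad\text{and in particular}\qquad\partial_0f=p_{01}.$$
\end{Lemma}

\begin{proof}
It suffices to check the first identity at points $a$ with $p_{n,n+1}(a)\neq0$. Let $\varphi_a$ act on the variable $u$. By the definition of the adjugate, $\varphi_a(g(u)G(u,v))=f(a)g(v)$ for $g\in V_n$. Hence $\varphi_a(g(u)(v-u)G(u,v))=0$ for $g\in V_{n-1}$. So the skew-symmetric tensor $(v-u)G$ lies in $\Pi_a\otimes V_{n+1}$, and therefore in $\bigwedge^2\Pi_a$. The two sides of the identity are thus proportional. They are equal because in both the coefficient of $u^nv^{n+1}$ is the upper left $n$-minor of $\calH(a)$. Now divide by $v-u$ and set $v=u$.
\end{proof}

\section{Degenerations $r\leq n-1$: the polar map}\label{sec:polar}

By Lemma \ref{lem:wronskian}, the polar map of $f_r$ sends $a$ to the Wronskian of $\Pi_a$, truncated modulo $u^{N+1}$. We study it over the Schubert cell $C\cong\Aff^{2n}$ where the Pl\"ucker coordinate $p_{01}$ is nonzero. A pencil in $C$ has a unique basis of the form
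$$P=1+\sum_{j=2}^{n+1}\alpha_ju^j,\qquad Q=u+\sum_{j=2}^{n+1}\beta_ju^j.$$
We grade the coordinate ring $A=\KK[\alpha,\beta]$ of $C$ by giving $\alpha_j$ weight $j$ and $\beta_j$ weight $j-1$. Then
$$\Wr(P,Q)=1+w_1u+\cdots+w_{2n}u^{2n},$$
where $w_k\in A$ has weight $k$. For $a\in L_r$, the condition that $\varphi_a$ vanish on $PV_{n-1}+QV_{n-1}$ is expressed by the $2n$ equations
\begin{equation}\label{eq:sylvester}
x_k+\sum_{j=2}^{n+1}\alpha_jx_{k+j}=0,\qquad x_{k+1}+\sum_{j=2}^{n+1}\beta_jx_{k+j}=0,\qquad 0\leq k\leq n-1,
\end{equation}
in which $x_i=0$ for $i>N$.

\begin{Definition}
Let $Z\subset\PP^N\times C$ be the subscheme defined by \eqref{eq:sylvester}. The \emph{truncated Wronski map} is $\omega=(w_1,\ldots,w_N):Z\to\Aff^N$.
\end{Definition}

\begin{Example}
Take $n=2$ and $r=1$. The coefficient matrix of \eqref{eq:sylvester} is
$$\begin{pmatrix}1&0&\alpha_2&\alpha_3\\0&1&0&\alpha_2\\0&1&\beta_2&\beta_3\\0&0&1&\beta_2\end{pmatrix},$$
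and it is singular exactly when $\alpha_2=\beta_3-\beta_2^2$. On this hypersurface
$$(w_1,w_2,w_3)=(2\beta_2,\ 3\beta_3-\alpha_2,\ -2\alpha_3)=(2\beta_2,\ 2\beta_3+\beta_2^2,\ -2\alpha_3).$$
This is an invertible change of coordinates, which reflects the fact that the sub-Hankel cubic is homaloidal.
\end{Example}

We first describe the points of $Z$. Any pencil $\Pi\subset V_{n+1}$ factors as $\Pi=B\,\Pi'$, where $B\in V_k$ and $\Pi'\subset V_{n+1-k}$ is spanned by two coprime forms. The integer $k\in\{0,\ldots,n\}$ is the \emph{number of base points} of $\Pi$. If $\Pi\in C$, then $B(0)\neq0$.

\begin{Lemma}\label{lem:base}
Let $([a],\Pi)\in Z$, and let $B$ and $k$ be as above.
\begin{enumerate}
\item[\emph{(a)}] If $k=0$, then $f(a)\neq0$, $\Pi=\Pi_a$, and $p_{01}(a)\neq0$.
\item[\emph{(b)}] If $k\geq1$, then $k\geq r+1$, and the fiber of $Z$ over $\Pi$ has dimension $k-r-1$.
\end{enumerate}
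\end{Lemma}

\begin{proof}
Two coprime binary forms of degree $d$ define an Artinian Gorenstein algebra with socle in degree $2d-2$.

(a) Here $d=n+1$, so $\Pi V_{n-1}$ is a hyperplane of $V_{2n}$, necessarily the kernel of $\varphi_a$. Gorenstein duality says that $(g,h)\mapsto\varphi_a(gh)$ is nondegenerate on $V_n$. Thus $f(a)\neq0$. By Proposition \ref{prop:known}, $H_n(a)$ has rank $n$, and so $\Pi_a=\Pi\in C$.

(b) Here $d=n+1-k\leq n$, so $\Pi'V_{n-1}=V_{2n-k}$ and $\Pi V_{n-1}=BV_{2n-k}$. Since $B$ is a unit of $\KK[u]/(u^{N+1})$, the image of $BV_{2n-k}$ in this ring has codimension $\max\{0,k-r\}$. The fiber is the projectivized annihilator of that image, and it is nonempty.
\end{proof}

\begin{Proposition}\label{prop:CI}
Let $Z^\circ\subset Z$ be the open subscheme where $p_{01}(a)\neq0$. The first projection identifies $Z^\circ$ with the nonempty open set $\{\partial_0f_r\neq0\}\subset\PP^N$, and identifies $\omega|_{Z^\circ}$ with the polar map
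$$(\partial_1f_r/\partial_0f_r,\ \ldots,\ \partial_Nf_r/\partial_0f_r).$$
Moreover, $\dim(Z\setminus Z^\circ)\leq N-1$. Hence $Z$ is an irreducible complete intersection of dimension $N$.
\end{Proposition}

\begin{proof}
The equations \eqref{eq:sylvester} are two square linear systems, one in $\alpha$ and one in $\beta$, both with determinant $p_{01}$. So $Z^\circ$ is the graph of $a\mapsto\Pi_a$ over $\{p_{01}\neq0\}$. This open set contains $[e_{n+1}]$. The description of $\omega$ follows from Lemma \ref{lem:wronskian}.

By Lemma \ref{lem:base}, the pencils that occur in $Z\setminus Z^\circ$ have $k\geq r+1$ base points. For fixed $k$, the choices of $[B]$, $\Pi'$ and $[a]$ depend on at most
$$k+2(n-k)+(k-r-1)=N-1$$
parameters. Finally, every component of $Z$ has dimension at least $N$, since $Z$ is cut out by $2n$ equations.
\end{proof}

\begin{Remark}
The image of $Z$ in $C$ is therefore the intersection of $C$ with the variety defined by the special fiber of $I_n(\calH[r])$. For $r=1$ the coefficient matrix of \eqref{eq:sylvester} is square. Its determinant has the same zeros on $C$ as the relation of degree $n$ found in \cite[Section 4]{ALMSS}.
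\end{Remark}

The following statement is the central step. Let $T=\KK[y_1,\ldots,y_N]$, with $y_k$ of weight $k$, act on $A$ through $y_k\mapsto w_k$.

\begin{Proposition}\label{prop:finite}
Let $\mathfrak a$ be the kernel of $A\to H^0(Z,\calO_Z)$. Then $A/\mathfrak a$ is a finitely generated graded $T$-module. In particular, $\omega$ is proper.
\end{Proposition}

\begin{proof}
Give $x_i$ weight $-i$. The equations \eqref{eq:sylvester} are then homogeneous, of weights $-k$ and $-k-1$, so $\mathfrak a$ is homogeneous. As $Z\to C$ is projective, $V(\mathfrak a)$ is the image of $Z$. By the graded Nakayama lemma, it suffices to prove the following: if $([a],\Pi)\in Z$ and $w_1,\ldots,w_N$ vanish at $\Pi$, then $\Pi$ is the origin $\langle1,u\rangle$ of $C$.

Let $W=\Wr(P,Q)$ and write $\Pi=B\,\Pi'$, with $k$ base points. Suppose first that $k=0$. Then $f(a)\neq0$ and $\nabla f(a)=p_{01}(a)W$. Since $a_i=0$ for $i>N$, the second identity in \eqref{eq:euler} gives
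$$n(n+1)f(a)=p_{01}(a)\sum_{i=1}^N i\,a_iw_i=0,$$
a contradiction. Hence $k\geq r+1$ by Lemma \ref{lem:base}.

Let $b\leq k$ be the degree of $B$ as a polynomial in $u$. The polynomial $W$ is $B^2$ times the Wronskian of a basis of $\Pi'$, so $\deg W\leq 2b+2n-2k$. Its derivative $W'$ is divisible by $B$ and by $u^N$, hence by $u^NB$. If $W'\neq0$, we obtain
$$N+b\leq 2b+2n-2k-1.$$
This gives $k\leq 2k-b\leq r-1$, which is impossible. Thus $W=1$. Two polynomials of degrees $d_1<d_2$ have a Wronskian of degree $d_1+d_2-1$, so $\Pi=\langle1,u\rangle$.
\end{proof}

We can now compute the polar degree.

\begin{Theorem}\label{thm:degree}
The polar map of $f_r$ is dominant of degree
$$\delta(n,r)=\frac1n\binom nr\binom{2n-r}{n+1}.$$
\end{Theorem}

\begin{proof}
Let $\delta$ be the degree of the polar map, with $\delta=0$ if it is not dominant. We keep the weights introduced above and write $\HS$ for the corresponding Hilbert series. The groups $H^i(Z,\calO_Z)$ are finitely generated graded $A/\mathfrak a$-modules, so they are finitely generated over $T$ by Proposition \ref{prop:finite}. Set
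$$\chi(t)=\sum_i(-1)^i\HS(H^i(Z,\calO_Z),t).$$
By Proposition \ref{prop:CI}, the generic fiber of $\omega$ lies in $Z^\circ$ and is finite of degree $\delta$ over the fraction field of $T$. By flat base change, $H^0(Z,\calO_Z)$ has rank $\delta$ over $T$ and the higher cohomology has rank $0$. Therefore
\begin{equation}\label{eq:limit}
\delta=\lim_{t\to1}\ \chi(t)\prod_{k=1}^N(1-t^k).
\end{equation}

Since $Z$ is a complete intersection, $\calO_Z$ is resolved on $\PP^N\times C$ by the Koszul complex of the equations \eqref{eq:sylvester}. Its terms are sums of line bundles $\calO(m)$ with shifted weights, and $H^i(\PP^N\times C,\calO(m))=H^i(\PP^N,\calO(m))\otimes A$. For every integer $m$, the fixed point formula on projective space reads
$$\sum_i(-1)^i\HS(H^i(\PP^N,\calO(m)),t)=\sum_{h=0}^N\frac{t^{-hm}}{\prod_{l\neq h}(1-t^{h-l})},$$
where $l$ ranges over $\{0,\ldots,N\}$. Summing over the Koszul complex, we find
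$$\chi(t)=\frac1{\prod_{j=2}^{n+1}(1-t^j)(1-t^{j-1})}\ \sum_{h=0}^N\frac{\prod_{k=0}^{n-1}(1-t^{h-k})(1-t^{h-k-1})}{\prod_{l\neq h}(1-t^{h-l})}.$$

The summands with $h\leq n$ vanish. After substitution in \eqref{eq:limit}, each remaining summand has $2n+N$ factors of the form $1-t^c$ in the numerator and as many in the denominator. In the limit we may thus replace $1-t^c$ by $c$. This gives
\begin{align*}
\delta&=\frac1{n!\,(n+1)!}\sum_{h=n+1}^N(-1)^{N-h}\binom Nh\frac{h!}{(h-n)!}\,\frac{(h-1)!}{(h-n-1)!}\\
&=\frac1n\sum_{h=n+1}^N(-1)^{N-h}\binom Nh\binom h{n+1}\binom{h-1}{n-1}.
\end{align*}
Put $d=N-n-1=n-1-r$ and $h=n+1+i$. Since $\binom Nh\binom h{n+1}=\binom N{n+1}\binom di$, we have
$$\delta=\frac1n\binom N{n+1}\sum_{i=0}^d(-1)^{d-i}\binom di\binom{n+i}{n-1}.$$
The last sum is the $d$-th finite difference of $i\mapsto\binom{n+i}{n-1}$ at $0$. It equals $\binom n{n-1-d}=\binom nr$.
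\end{proof}

\begin{Corollary}\label{cor:homaloidal}
The form $f_r$ is homaloidal if and only if $r=n-1$.
\end{Corollary}

\begin{proof}
We have $\delta(n,n-1)=1$ and $\delta(n,0)=\frac1{n+1}\binom{2n}n\geq2$. If $1\leq r\leq n-2$, then $\binom nr\geq n$, and so $\delta(n,r)\geq\binom{n+2}{n+1}=n+2$.
\end{proof}

\begin{Example}
The first values of $\delta(n,r)$ are as follows.
$$\begin{array}{c|ccccc}
&r=0&r=1&r=2&r=3&r=4\\\hline
n=2&2&1\\
n=3&5&5&1\\
n=4&14&21&9&1\\
n=5&42&84&56&14&1
\end{array}$$
The row $n=3$ lists the face numbers of a pentagon.
\end{Example}

We record a second consequence of Proposition \ref{prop:finite}, to be used in Section \ref{sec:gradient}.

\begin{Corollary}\label{cor:limit}
If $([e_2],[y_0:\cdots:y_N])$ lies in the closure of the graph of the polar map of $f_r$, then $y_0=0$.
\end{Corollary}

\begin{proof}
Identify $\{y_0\neq0\}$ with $\Aff^N$. As $\omega$ is proper, the image of $Z$ in $\PP^N\times\Aff^N$ is closed. It contains a dense subset of the graph, and hence all points of its closure with $y_0\neq0$. But no point of $Z$ lies over $[e_2]$, because the second equation in \eqref{eq:sylvester}, with $k=1$, fails there.
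\end{proof}

\subsection{Application to the Hessian}
Let $h(f_r)=\det\Hess(f_r)$, and let $d^*$ be the dimension of the dual variety of $V(f_r)\subset\PP^N$. We recall Segre's lower bound for the multiplicity of $f_r$ in $h(f_r)$; see \cite{CRS}. The gradient maps the affine cone over $V(f_r)$ into a variety of dimension $d^*+1$. At a general point of the cone, $\Hess(f_r)$ therefore has rank at most $d^*+1$ on the tangent hyperplane, and rank at most $d^*+2$ in all. The Smith normal form over the local ring of $(f_r)$ shows that
\begin{equation}\label{eq:segre}
f_r^{\,N-1-d^*}\ \text{ divides }\ h(f_r).
\end{equation}
The exponent $N-1-d^*$ is called the \emph{expected multiplicity}. The inequality $d^*\geq n$ was obtained in \cite[Section 3.1]{CMRS}.

\begin{Theorem}\label{thm:hessian}
One has $d^*=n$, and the multiplicity of $f_r$ as a factor of $h(f_r)$ is $n-1-r$.
\end{Theorem}

\begin{proof}
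By Remark \ref{rmk:square}, the gradient at a point of $V(f_r)$ is the truncation of the square of an element of $V_n$. Hence $d^*\leq n$. In view of \eqref{eq:segre}, both claims will follow once we find a line in $L_r$ along which $f_r$ has a simple zero and $h(f_r)$ vanishes there to order exactly $N-1-n=n-1-r$.

Choose distinct nonzero rational numbers $z_1,\ldots,z_n$. Set $B=\prod_i(u-z_i)$ and $c_i=z_i^{-N-1}/B'(z_i)$, and also $z_0=0$ and $c_0=\varepsilon$. By Lemma \ref{lem:nodes}, the functionals $\sum_{i=0}^nc_i\ev_{z_i}$ form a line $a(\varepsilon)$ in $L_r$. Let $\ell_0,\ldots,\ell_n$ be the Lagrange basis of $V_n$ for the nodes $z_0,\ldots,z_n$. In this basis $\calH(a(\varepsilon))$ becomes $\operatorname{diag}(c_0,\ldots,c_n)$, so $f_r(a(\varepsilon))$ is a nonzero constant times $\varepsilon$.

The second derivative of $-\log\det X$ in the direction $Y$ is $\operatorname{tr}(X^{-1}YX^{-1}Y)$. Thus $-\Hess(\log f_r)$ at $a(\varepsilon)$ is the quadratic form in $b\in L_r$ given by
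\begin{equation}\label{eq:loghess}
\frac{\varphi_b(\ell_0^2)^2}{\varepsilon^2}+\frac2\varepsilon\sum_{i=1}^n\frac{\varphi_b(\ell_0\ell_i)^2}{c_i}+\sum_{i,j=1}^n\frac{\varphi_b(\ell_i\ell_j)^2}{c_ic_j}.
\end{equation}
Since $\ell_0=B/B(0)$ is a unit modulo $u^{N+1}$, the linear forms $\lambda_i(b)=\varphi_b(\ell_0\ell_i)$, for $0\leq i\leq n$, are independent on $L_r$. Their common kernel is $L_r(B)$. On this kernel $\varphi_b=\sum_{i\geq1}\gamma_i\ev_{z_i}$, and the last sum in \eqref{eq:loghess} equals $\sum_i\gamma_i^2/c_i^2$. Both $L_r(B)$ and this form are defined over $\mathbb Q$, where the form is positive definite. It is therefore nondegenerate on $L_r(B)$.

Complete $\lambda_0,\ldots,\lambda_n$ to a system of coordinates. Rescale $\lambda_0$ by $\varepsilon$ and $\lambda_1,\ldots,\lambda_n$ by $\varepsilon^{1/2}$. Then \eqref{eq:loghess} becomes regular at $\varepsilon=0$. Its value there is the orthogonal sum of $\lambda_0^2+2\sum_{i\geq1}\lambda_i^2/c_i$ and the form just considered, so it is nondegenerate. Hence $\det\Hess(\log f_r)$ has a pole of order exactly $n+2$ at $\varepsilon=0$.

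Finally, regard $x$ and $\nabla f_r$ as column vectors. Euler's identity $\Hess(f_r)\,x=n\nabla f_r$ gives
$$\Hess(\log f_r)=\frac{\Hess(f_r)}{f_r}\Big(\mathrm{Id}-\frac{x\,(\nabla f_r)^{\mathsf T}}{nf_r}\Big).$$
The second factor has determinant $1-\frac{n+1}n=-\frac1n$. So $h(f_r)=-nf_r^{N+1}\det\Hess(\log f_r)$, which vanishes at $\varepsilon=0$ to order $N+1-(n+2)$, as required.
\end{proof}

\section{Degenerations $r\leq n-2$: the gradient ideal}\label{sec:gradient}

In this section $0\leq r\leq n-2$, that is, $N\geq n+2$. We begin with the generic case, which controls the syzygies of all the others.

By Lemma \ref{lem:wronskian}, the generators of $I_n(\calH)/J$ are dual to the kernel of $\Wr:\bigwedge^2V_{n+1}\to V_{2n}$. This kernel is a symmetric square of $V_{n-2}$, and the same pattern holds for the modules. Set
$$M\coloneqq\operatorname{coker}\big(H_{n-1}:S^{n+3}\longrightarrow S^{n-1}\big).$$

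\begin{Theorem}\label{thm:sym2}
There is an isomorphism of $S$-modules $I_n(\calH)/J\cong\Sym^2(M)$.
\end{Theorem}

\begin{proof}
We show that the two modules have the same homomorphisms into any $S$-module $E$, naturally in $E$. For a polynomial in $E[u,v]$ of degree at most $2n$ in $u$, let $\Phi$ denote the substitution $u^i\mapsto x_i$, with values in $E[v]$.

Encode a homomorphism $\lambda:I_n(\calH)\to E$ by $\Lambda=\sum_{i,j}\lambda(p_{ij})u^iv^j$. By \eqref{eq:EN}, the polynomials obtained in this way are exactly the skew-symmetric ones, of degree at most $n+1$ in each variable, such that
\begin{equation}\label{eq:cond}
\Phi(u^k\Lambda)=0\qquad\text{for }0\leq k\leq n-1.
\end{equation}
By Lemma \ref{lem:wronskian}, $\lambda(J)=0$ if and only if the symmetric polynomial $\Lambda/(v-u)$ vanishes for $v=u$. A symmetric polynomial divisible by $v-u$ is divisible by $(v-u)^2$. So $\lambda(J)=0$ if and only if
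$$\Lambda=(v-u)^3\,\Gamma,$$
with $\Gamma$ symmetric of degree at most $n-2$ in each variable.

Put $\theta_k=\Phi(u^k\Gamma)$ for $0\leq k\leq n+2$. Then \eqref{eq:cond} becomes
$$v^3\theta_k-3v^2\theta_{k+1}+3v\theta_{k+2}-\theta_{k+3}=0\qquad\text{for }0\leq k\leq n-1.$$
This says that the third differences of the sequence $v^{-k}\theta_k$ vanish. So for each integer $d$, the coefficient of $v^d$ in $v^{-k}\theta_k$ is a polynomial function of $k$ of degree at most $2$. This coefficient is zero unless $0\leq k+d\leq n-2$. It therefore vanishes for at least four of the $n+3$ values of $k$, and hence for all of them.

Thus \eqref{eq:cond} is equivalent to $\theta_0=\cdots=\theta_{n+2}=0$. Writing $\Gamma=\sum\Gamma_{ij}u^iv^j$, these equations read $\sum_ix_{k+i}\Gamma_{ij}=0$ for all $k$ and $j$. They say precisely that $(\Gamma_{ij})$ defines a symmetric bilinear map $M\times M\to E$.
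\end{proof}

\begin{Corollary}\label{cor:ass}
The module $I_n(\calH)/J$ is Cohen--Macaulay of codimension $5$. Moreover,
$$J:I_n(\calH)=I_{n-1}(\calH)\qquad\text{and}\qquad\Ass(S/J)=\{I_n(\calH),\,I_{n-1}(\calH)\}.$$
\end{Corollary}

\begin{proof}
We use the following result \cite[Theorem A2.10]{Ei95}: if the maximal minors of an $s\times(s+c-1)$ matrix generate an ideal of grade $c$, then the $i$-th symmetric power of its cokernel has a free resolution of length $c$ for $1\leq i\leq c$. By Proposition \ref{prop:known}, it applies to $H_{n-1}$ with $c=5$. The module $\Sym^2(M)$ has support $V(I_{n-1}(\calH))$, so it is Cohen--Macaulay of codimension $5$.

The prime ideal $I_{n-1}(\calH)$ annihilates $M$. It is therefore both the annihilator and the only associated prime of $\Sym^2(M)$. The exact sequence
\begin{equation}\label{eq:ses}
0\longrightarrow\Sym^2(M)\longrightarrow S/J\longrightarrow S/I_n(\calH)\longrightarrow0
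\end{equation}
now gives the associated primes of $S/J$.
\end{proof}

\begin{Corollary}\label{cor:lift}
Every syzygy of $J_r$ is the restriction to $L_r$ of a syzygy $\sum_{i=0}^{2n}\xi_i\partial_i$ of $J$ such that $\xi_i$ vanishes on $L_r$ for $i>N$.
\end{Corollary}

\begin{proof}
As $r\leq n-2$, the ideals $I_n(\calH[r])$ and $I_{n-1}(\calH[r])$ have heights $3$ and $5$. Hence $x_{N+1},\ldots,x_{2n}$ is a regular sequence on the two Cohen--Macaulay modules at the ends of \eqref{eq:ses}. It follows that $\operatorname{Tor}_1^S(S/J,S_r)=0$. So every relation over $S_r$ among the restrictions of $\partial_0f,\ldots,\partial_{2n}f$ lifts to $S$. Apply this to a syzygy of $J_r$, extended by $r$ zeros.
\end{proof}

We turn to the linear syzygies. The determinant $f$ is an invariant of binary forms of degree $2n$, so it is annihilated by the three standard derivations
$$D_{-1}=\sum_kk\,x_{k-1}\partial_k,\qquad D_0=\sum_k(n-k)\,x_k\partial_k,\qquad D_1=\sum_k(2n-k)\,x_{k+1}\partial_k.$$
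The last two preserve the ideal of $L_r$, and thus restrict to syzygies of $J_r$. That $J$ has linear rank $3$ was shown in \cite{Mo}. We include $r=0$ in the next statement because we need it in this explicit form.

\begin{Theorem}\label{thm:linear}
The linear syzygies of $J_r$ are spanned by $D_{-1},D_0,D_1$ if $r=0$, and by $D_0,D_1$ if $1\leq r\leq n-2$. In the latter case $J_r$ has linear rank $2$.
\end{Theorem}

\begin{proof}
All monomials of $f_r$ have the same index sum. It is therefore enough to consider a syzygy
$$\xi=\sum_kd_k\,x_{k+e}\,\partial_k$$
with a fixed shift $e\in\mathbb Z$. We set $d_k=0$ unless both $k$ and $k+e$ lie in $\{0,\ldots,N\}$. Let $\tau$ be the linear endomorphism of $R=\KK[u]/(u^{N+1})$ given by $\tau(u^k)=d_ku^{k+e}$. Then $\xi f_r=0$ means that $\varphi_a(\tau(\nabla f_r(a)))=0$ for all $a\in L_r$.

Let $B\in V_n$ be general. By Lemma \ref{lem:nodes} and Remark \ref{rmk:square}, we have $\varphi_a(\tau(B^2))=0$ for general $a\in L_r(B)$, hence for all $a\in L_r(B)$. Thus
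\begin{equation}\label{eq:eta}
\tau(B^2)=B\,\eta(B)\quad\text{in }R,\qquad\text{for some }\eta(B)\in V_n.
\end{equation}
Multiplication by $B$ is an injective map $V_n\to R$ as long as $u^{n-r+1}$ does not divide $B$. On this open subset of $V_n$ the solvability of \eqref{eq:eta} is a closed condition. So a solution exists everywhere on it, and it is unique and regular in $B$. The complement has codimension $n-r+1\geq2$, so $\eta$ extends to a polynomial map on $V_n$. Being homogeneous of degree one, $\eta$ is linear.

Polarizing \eqref{eq:eta} gives $2\tau(u^{i+j})=u^i\eta(u^j)+u^j\eta(u^i)$ in $R$. For $0\leq i\leq n$, let $2c_i$ be the coefficient of $u^{i+e}$ in $\eta(u^i)$. Then $c_i=0$ unless $0\leq i+e\leq n$, and
\begin{equation}\label{eq:affine}
d_{i+j}=c_i+c_j\qquad\text{for }0\leq i,j\leq n\text{ with }i+j+e\leq N.
\end{equation}
In particular, the $c_i$ determine $\xi$. Comparing the pairs $(i,0)$ and $(i-1,1)$, we see that $c_i$ is an affine function of $i$ for $0\leq i\leq\min\{n,N-e\}$. We distinguish five cases.
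\begin{itemize}
\item $e\geq2$. Here $c_i=0$ for $i>n-e$, which settles the case $e>n$. If $e\leq n$, the affine range contains $n-e+1$ and $n-e+2$, because $N\geq n+2$. So all $c_i$ vanish and $\xi=0$.
\item $e=1$. Here $c_n=0$, so $c_i=\gamma(n-i)$ and $\xi=\gamma D_1$.
\item $e=0$. Here $d_k$ is affine in $k$, and \eqref{eq:euler} forces $\xi$ to be a multiple of $D_0$.
\item $e=-1$. Here $c_0=0$, so $c_i=\gamma i$. If $r=0$, then $\xi=\gamma D_{-1}$. If $r\geq1$, we may take $i+j=N+1$ in \eqref{eq:affine}. This gives $\gamma(N+1)=d_{N+1}=0$, so $\xi=0$.
\item $e\leq-2$. Here $c_0=c_1=0$, so $\xi=0$.
\end{itemize}
Finally, $D_0$ and $D_1$ are independent over $S_r$, since their values at $e_1$ are $(n-1)e_1$ and $2ne_0$.
\end{proof}

We close the section with the linear type property. By Corollary \ref{cor:limit}, it would force the existence of a syzygy whose first entry is nonzero at $e_2$. We show that there is none.

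\begin{Lemma}\label{lem:nosyzygy}
Let $n\geq6$ and $1\leq r\leq n-2$. Then every syzygy $\xi$ of $J_r$ satisfies $\xi_0(e_2)=0$.
\end{Lemma}

\begin{proof}
Suppose not. By Corollary \ref{cor:lift}, there is a derivation $\xi=\sum_{i=0}^{2n}\xi_i\partial_i$ of $S$ such that
$$\xi f=0,\qquad\xi_{2n}|_{L_r}=0,\qquad\xi_0(e_2)\neq0.$$
The last condition implies that some power $x_2^m$ occurs in $\xi_0$. Define a grading $\rho$ on $S$ by $\rho(x_i)=i-2$. Both $f$ and the ideal of $L_r$ are homogeneous for $\rho$ and for the standard grading. Passing to a bihomogeneous component of $\xi$ and rescaling, we may assume that every $\xi_i$ has degree $m$, that $\rho(\xi_i)=i$, and that $x_2^m$ has coefficient $1$ in $\xi_0$.

For $1\leq i\leq2n-2$, let $\mu_i$ be the coefficient of $x_2^{m-1}x_{i+2}$ in $\xi_i$, with $\mu_i=0$ if $m=0$. We compute $\mu_n$ in two ways.

First, consider $a=e_2+e_{n+2}$, which lies in $L_r$ because $n+2\leq N$. Its coordinate $a_k$ is $1$ if $k\equiv2\pmod n$ and $0$ otherwise. Hence $1-u^n$ lies in the kernel of $\calH(a)$, while the upper left $n\times n$ block of $\calH(a)$ is a permutation matrix. By Remark \ref{rmk:square}, $\nabla f(a)$ is a nonzero multiple of $1-2u^n+u^{2n}$. Evaluating $\xi f=0$ at $a$, we get
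$$\xi_0(a)-2\xi_n(a)+\xi_{2n}(a)=0.$$
The monomial $x_2^{m-j}x_{n+2}^j$ has $\rho$-degree $jn$, so $\xi_0(a)=1$ and $\xi_n(a)=\mu_n$. Also $\xi_{2n}(a)=0$, as $a\in L_r$. Therefore $\mu_n=\frac12$.

Second, let $\mathfrak p=(x_3,\ldots,x_{2n})$. Every entry of $\calH$ outside the upper left $3\times3$ block lies in $\mathfrak p$, and the determinant of that block is $-x_2^3$ modulo $\mathfrak p$. Laplace expansion along the first three rows gives
$$f\equiv-x_2^3\,g\pmod{\mathfrak p^{n-1}},\qquad\text{where }g=\det(x_{i+j})_{3\leq i,j\leq n}.$$
Here $g$ is the generic Hankel determinant of size $n-2$ in the variables $x_6,\ldots,x_{2n}$. Monomials in $x_0,x_1,x_2$ have $\rho$-degree at most $0$, so $\xi_i\in\mathfrak p$ for all $i\geq1$. Thus $\xi$ preserves $\mathfrak p^{n-1}$, and $\xi_2g\in\mathfrak p^{n-1}$. From $\xi f=0$ we obtain
$$x_2^3\sum_{i=6}^{2n}\xi_i\,\partial_ig\in\mathfrak p^{n-1}.$$
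Set $x_0=x_1=0$ and $x_2=1$, and take the part of degree $n-2$ in the remaining variables. The result is
$$\sum_{i=6}^{2n-2}\mu_i\,x_{i+2}\,\partial_ig=0.$$
This is a linear syzygy with shift $2$ for a generic Hankel determinant of size at least $4$. By Theorem \ref{thm:linear} it is zero. Since $6\leq n\leq2n-2$, we conclude that $\mu_n=0$, a contradiction.
\end{proof}

\begin{Theorem}\label{thm:nonlineartype}
If $n\geq6$ and $1\leq r\leq n-2$, then $J_r$ is not of linear type. In fact, its symmetric algebra has more than one minimal prime.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:nosyzygy}, the point $(e_2,[1:0:\cdots:0])\in L_r\times\PP^N$ satisfies all the equations $\sum\xi_i(x)y_i=0$ of the symmetric algebra. By Corollary \ref{cor:limit}, it does not lie on the closure of the graph of the polar map, which is the irreducible component defined by the Rees algebra.
\end{proof}

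\section{Further questions}\label{sec:questions}

Several problems on these ideals are not settled here. The proof of Lemma \ref{lem:nosyzygy} needs both $r\geq1$ and $n\geq6$. In particular, it says nothing about the generic case considered in \cite{MS}.

\begin{Problem}
Is $J_0$ of linear type for every $n$? For which pairs with $n\leq5$ and $1\leq r\leq n-2$ is $J_r$ of linear type?
\end{Problem}

For $r\leq n-2$, the sequence \eqref{eq:ses} remains exact on $L_r$. It then describes the section $JS_r$ of the generic gradient ideal. To reach $J_r$ one must also understand the module $JS_r/J_r$.

\begin{Problem}
Find the embedded primes of $J_r$ for $1\leq r\leq n-2$.
\end{Problem}

Finally, the face numbers of the associahedron enter Theorem \ref{thm:degree} only through a binomial identity, and a geometric explanation would be welcome.

\begin{Problem}
Over $\mathbb C$, is there a fiber of the polar map of $f_r$ consisting of $\delta(n,r)$ real points, naturally indexed by the dissections of an $(n+2)$-gon with $n-1-r$ diagonals?
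\end{Problem}

\begin{thebibliography}{ALMSS}

\bibitem[ALMSS]{ALMSS} K.~Ansaldi, D.~Lira, M.~Mostafazadehfard, K.~Saloni, and L.~Seccia, \emph{Special fibers of coordinate sections of Hankel matrices}, arXiv preprint, December 2025.

\bibitem[BV]{BV} W.~Bruns and U.~Vetter, \emph{Determinantal rings}, Lecture Notes in Math., vol.~1327, Springer, 1988.

\bibitem[Ca]{Ca} A.~Cayley, \emph{On the partitions of a polygon}, Proc. London Math. Soc. \textbf{22} (1890/91).

\bibitem[CRS]{CRS} C.~Ciliberto, F.~Russo, and A.~Simis, \emph{Homaloidal hypersurfaces and hypersurfaces with vanishing Hessian}, Adv. Math. \textbf{218} (2008), 1759--1805.

\bibitem[CMRS]{CMRS} R.~Cunha, M.~Mostafazadehfard, Z.~Ramos, and A.~Simis, \emph{Coordinate sections of generic Hankel matrices}, J. Algebra \textbf{611} (2022); arXiv:2005.02909.

\bibitem[DP]{DP} A.~Dimca and S.~Papadima, \emph{Hypersurface complements, Milnor fibers and higher homotopy groups of arrangments}, Ann. of Math. \textbf{158} (2003), 473--507.

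\bibitem[Do]{Do} I.~Dolgachev, \emph{Polar Cremona transformations}, Michigan Math. J. \textbf{48} (2000), 191--202.

\bibitem[DHS]{DHS} A.~V.~Doria, S.~H.~Hassanzadeh, and A.~Simis, \emph{A characteristic-free criterion of birationality}, Adv. Math. \textbf{230} (2012), 390--413.

\bibitem[Ei88]{Ei88} D.~Eisenbud, \emph{Linear sections of determinantal varieties}, Amer. J. Math. \textbf{110} (1988), 541--575.

\bibitem[Ei95]{Ei95} D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math., vol.~150, Springer, 1995.

\bibitem[GP]{GP} L.~Gruson and C.~Peskine, \emph{Courbes de l'espace projectif: vari\'et\'es de s\'ecantes}, Enumerative geometry and classical algebraic geometry, Progr. Math., vol.~24, Birkh\"auser, 1982, 1--31.

\bibitem[HR]{HR} G.~Heinig and K.~Rost, \emph{Algebraic methods for Toeplitz-like matrices and operators}, Birkh\"auser, 1984.

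\bibitem[MSUZ]{MSUZ} M.~Micha{\l}ek, B.~Sturmfels, C.~Uhler, and P.~Zwiernik, \emph{Exponential varieties}, Proc. London Math. Soc. \textbf{112} (2016), 27--56.

\bibitem[Mo]{Mo} M.~Mostafazadehfard, \emph{Hankel and sub-Hankel determinants}, Ph.D. thesis, Universidade Federal de Pernambuco, 2014.

\bibitem[MS]{MS} M.~Mostafazadehfard and A.~Simis, \emph{Homaloidal determinants}, J. Algebra \textbf{450} (2016), 59--101.

\bibitem[MTV]{MTV} E.~Mukhin, V.~Tarasov, and A.~Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009), 909--940.

\bibitem[No]{No} J.~Nogueira, \emph{Classes caracter\'isticas e secantes de curvas racionais normais}, Ph.D. thesis, Universidade Federal Fluminense.

\end{thebibliography}

\end{document}
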